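\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\sk}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Skeletons, Martin boundary and local limits\\ of critical Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

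\begin{document}
\maketitle

\begin{abstract}
We determine the minimal space-time Martin boundary of a critical Galton--Watson process, for every offspring distribution. Besides the unconditioned tree, Kesten's tree and, for bounded litters, the complete tree, the boundary consists of a one-parameter family of trees with infinitely many infinite lineages. We find the exact range of the parameter. In particular, the family is non-empty if and only if the litter size $\xi$ satisfies $\ev\exp(\ep\sqrt\xi)<\infty$ for some $\ep>0$. The proof views the infinite lineages as a neutral genealogy model, in the sense of Foxall and Labossi\`ere \cite{FL}, and uses neutrality to constrain its litter sizes. As an application, we find the local limit of the tree conditioned to have $a_n$ individuals in generation $n$, whenever $a_n/n^2$ converges to a value below an explicit threshold. These results extend work of Abraham, Bouaziz and Delmas \cite{ABD} on the geometric distribution.
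\end{abstract}

\noindent\textbf{Keywords:} Galton--Watson tree; Martin boundary; harmonic function; neutral model; local limit; spinal decomposition.\\
\textbf{MSC:} 60J80; 60J50; 60F05.

\section{Introduction}

The subject of this article is the collection of ways in which a critical Galton--Watson tree can be conditioned to grow. Let $\xi$ be a litter size, with mean one, and let $Z_n$ be the size of generation $n$. The tree is almost surely finite. Conditioning on $Z_n>0$ and letting $n\to\infty$ produces Kesten's tree \cite{Kes}, which has a single infinite lineage. Conditioning on $Z_n=a_n$, for a rapidly increasing sequence $(a_n)$, can produce other limits.

All locally finite limits of this kind share one property: given the size of any generation, the earlier generations have the same conditional law as in the original tree. Laws with this property correspond to non-negative space-time harmonic functions of $(Z_n)$, and the extreme ones make up its minimal Martin boundary. This leads to two questions:
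\begin{enumerate}
\item \emph{boundary}: what are the extreme laws?
\item \emph{local limits}: which sequences $(a_n)$ lead to which laws?
\end{enumerate}
Abraham, Bouaziz and Delmas \cite{ABD} found the limits for geometric litter sizes, where the law of $Z_n$ is explicit. The sequel \cite{AD19} treats supercritical distributions and some subcritical ones. To our knowledge, the problem has remained open for a general critical distribution. We answer (i) completely, with no assumption on moments or on the regularity of the tail, and we answer (ii) up to a threshold that comes out of (i).

Three objects carry the analysis:
\begin{itemize}[noitemsep]
\item the skeleton, which is the set of individuals with infinitely many descendants,
\item the skeleton's unlabelled litter sizes, which record how it branches in each generation but not who branches, and
\item the idle generations, in which no member of the skeleton splits.
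\end{itemize}
Under an extreme law with an infinite skeleton, generations turn out to be idle independently, with a constant probability $e^{-\theta}$. The main task is to decide which values of $\theta$ occur, and to show that $\theta$ determines everything else.

\head{Neutral models}
Our method comes from Foxall and Labossi\`ere \cite{FL}, whose work builds on the lookdown construction of Donnelly and Kurtz \cite{DK}. They call a genealogy forward neutral if, given its unlabelled litter sizes, litters are assigned to parents uniformly and independently of the past. They then fix the litter sizes and deduce the behaviour of lineages. For instance, the probability that two lineages avoid coalescence is a product over generations, with factors that depend only on the litter sizes \cite[Section 3.1]{FL}.

Conditioning on generation sizes changes the law of the litter sizes in an unknown way, but it leaves neutrality intact. We can therefore use this reasoning in the opposite direction. Neutrality gives a product formula for the probability that tagged lineages of the skeleton do not split. The unknown harmonic function gives a second formula for the same probability. Comparing the two forces the litters of the skeleton to be bounded, and this is what lets us handle irregular offspring distributions.

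\head{Main results}
Write $b=\var(\xi)/2$ and $\theta_c=\sup\{\theta\ge0\colon \ev\exp(2\sqrt{\theta\xi/b})<\infty\}$, with $\theta_c=0$ if $b=\infty$.
\begin{enumerate}
\item \emph{Eigenfunctions.} The transition matrix of $(Z_n)$ has a non-negative eigenfunction with eigenvalue $e^\theta$ if $0<\theta<\theta_c$, and has none if $\theta>\theta_c$. The eigenfunction is unique up to a multiple. Whether it exists at $\theta_c$ is decided by an explicit moment condition, see Theorem \ref{thm:eigen}.
\item \emph{Martin boundary.} The minimal boundary consists of the trees defined by these eigenfunctions, the unconditioned tree, Kesten's tree and, if $\xi$ is bounded, the complete tree, see Theorem \ref{thm:boundary}.
\item \emph{Local limits.} If $a_n/n^2\to b\theta$ with $0\le\theta<\theta_c$, the tree conditioned on $Z_n=a_n$ converges to the boundary point with parameter $\theta$, see Theorem \ref{thm:limit}. If $\theta_c=0$, no sequence of positive integers gives a locally finite limit other than Kesten's tree, see Corollary \ref{cor:limits}.
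\end{enumerate}

\subsection{Martin boundaries of branching processes}

We briefly describe the earlier work that is closest to ours.

\head{Supercritical processes}
The classical potential theory of Galton--Watson processes is presented in \cite[Chapter II]{AN}. In the supercritical case with finite mean, the limit $W$ of the normalized population size gives a family of boundary points, see for example \cite{Loo}. Abraham and Delmas \cite{AD19} identify the local limits when $a_n$ is of the typical order or smaller, and also for larger $a_n$ when $\xi$ is bounded. Their analysis rests on ratio limit theorems built around $W$, which has no counterpart at criticality.

\head{Critical processes}
Kesten, Ney and Spitzer \cite{KNS} studied the time-independent potential theory under a variance assumption. Ratio limit theorems give convergence to Kesten's tree when $a_n$ is bounded, or when the variance is finite and $a_n=O(n)$, see \cite{AD14,NV06}. Local large deviation estimates for $Z_n$ under an exponential moment assumption appear in \cite{NV03}. The trees that arise when $a_n$ is of order $n^2$ were found in \cite{ABD} for the geometric distribution, together with a description by a decorated skeleton that our Lemma \ref{lem:decorate} generalizes. Explicitly solvable continuous-time models are treated by Overbeck \cite{Ove} and by Abraham, Delmas and He \cite{ADH}.

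\head{Other borrowed ideas}
Passing to binomial moments is the same as marking several spines, as in \cite{LPP,HR}. The observation that a minimal harmonic function which dominates its own shift must be proportional to it is the classical argument for random walks \cite{DSW}.

\subsection{Organization of the article}

Section \ref{sec:prelim} defines harmonic functions, the skeleton and a reference function. Section \ref{sec:main} states the results and gives the short deductions. Section \ref{sec:prelimproofs} proves the preliminary lemmas. Sections \ref{sec:exist} and \ref{sec:nec} prove the two halves of the result on eigenfunctions; the second of these contains the neutrality argument. Sections \ref{sec:martin} and \ref{sec:limits} treat the boundary and the local limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and harmonic functions}\label{sec:harm}

\noindent\textbf{Notation.} Let $p_k=\pr(\xi=k)$. We always assume that $\ev\xi=1$ and $p_1<1$, so that $p_0>0$. Let $f$ be the generating function of $\xi$ and $f_n$ its $n$th iterate. Let
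\[
\kappa=\sup\{k\colon p_k>0\}\in[2,\infty],\qquad \delta=\gcd\{k\colon p_k>0\}.
\]
The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We use the conventions $0\cdot\infty=0$ and $\infty^0=1$.

\head{Trees}
Trees are rooted, ordered and locally finite. We write $\pr$ for the law of the Galton--Watson tree, $P(k,l)$ for the transition matrix of $(Z_n)$, and $\F_n$ for the $\sigma$-algebra generated by generations $0,\dots,n$. A sequence of laws \emph{converges locally} to a law $Q$ on such trees if, for each $m$, the restrictions to $\F_m$ converge to that of $Q$.

\head{Harmonic functions}
Let $\Rr=\{(n,k)\colon \pr(Z_n=k)>0\}$. A function $h\colon\Rr\to[0,\infty)$ is \emph{harmonic} if
\begin{equation}\label{eq:harm}
h(n,k)=\sum_l P(k,l)\,h(n+1,l),
\end{equation}
and \emph{normalized} if $h(0,1)=1$. A normalized harmonic function defines a law on trees with density $h(n,Z_n)$ with respect to $\pr$ on $\F_n$. A non-zero harmonic function $h$ is \emph{minimal} if every harmonic $h'\le h$ is a multiple of $h$. We use one fact from general boundary theory \cite{Dyn}: every normalized harmonic function is the integral of normalized minimal ones against a probability measure.

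It is convenient to fill in the gaps of $\Rr$. Let $\D=\{(n,k)\colon 0\le k\le\kappa^n\}$. For $(n,j)\in\D$ there is $(n,k)\in\Rr$ with $k\ge j$, and $P(k,l)\ge p_0^{k-j}P(j,l)$ for all $l$. So one step from $\D$ leads into $\Rr$, and the right side of \eqref{eq:harm} is finite on $\D$. Thus each harmonic function extends uniquely to a solution of \eqref{eq:harm} on $\D$. We identify it with this extension.

\subsection{The skeleton transform}

Let $F_d=\ev\binom{\xi}{d}\in[0,\infty]$ for $d\ge1$. Then $F_1=1$ and $F_2=b>0$. For $j\ge1$ define
\begin{equation}\label{eq:K}
K(j,l)=\sum_{\substack{d_1,\dots,d_j\ge1\\ d_1+\dots+d_j=l}}F_{d_1}\cdots F_{d_j},
\end{equation}
and let $K(0,l)=\1(l=0)$. Note that $K(j,l)=0$ for $l<j$, that $K(j,j)=1$ and that $K(j,j+1)=jb$.

\begin{lemma}[Skeleton transform]\label{lem:transform}
The formula $h(n,k)=\sum_{j=0}^k\binom kj g(n,j)$ gives a linear bijection between harmonic functions $h$ and functions $g\colon\D\to[0,\infty)$ that satisfy
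\begin{equation}\label{eq:gharm}
g(n,j)=\sum_l K(j,l)\,g(n+1,l).
\end{equation}
\end{lemma}

One can think of $g(n,j)$ as the weight of the event that, in generation $n$, a given set of $j$ individuals is the skeleton.

\subsection{Neutral skeletons}

We will need to truncate $(F_d)$. So we call any sequence $(F_d)_{d\ge1}$ in $[0,\infty]$ with $F_1=1$ and $b:=F_2>0$ a \emph{weight sequence}, and we define $K$ from it by \eqref{eq:K}.

\begin{definition}
Let $\theta>0$ and $\lambda=e^\theta$. A \emph{$\theta$-eigenfunction} is a non-zero $g\colon\{1,2,\dots\}\to[0,\infty)$ with $Kg=\lambda g$.
\end{definition}

For such a function $(\lambda-1)g(j)=\sum_{l>j}K(j,l)g(l)$. Hence its support is unbounded, and
\begin{equation}\label{eq:ratio}
(\lambda-1)g(j)\ge jb\,g(j+1).
\end{equation}
It follows that $g$ is positive everywhere. Since $\sum_dF_dg(d)=\lambda g(1)$, every $F_d$ is then finite.

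\head{The skeleton forest}
A $\theta$-eigenfunction defines a law $\sk_j$ on forests of $j$ trees in which every vertex has at least one child. Write $J_n$ for the size of generation $n$ and $d(v)$ for the number of children of $v$. Each possible value of generations $0,\dots,n$ is given the probability
\begin{equation}\label{eq:S}
\lambda^{-n}\,\frac{g(J_n)}{g(j)}\prod_{v}F_{d(v)},
\end{equation}
where the product is over generations $0,\dots,n-1$. These probabilities are consistent because $Kg=\lambda g$. We also use $\sk_j$ for expectation. A vertex \emph{splits} if it has two or more children, and $\beta_n$ is the number of vertices that split in generation $n$. A tree is a \emph{ray up to generation $n$} if none of its vertices before generation $n$ splits.

\begin{lemma}[Neutrality]\label{lem:neutral}
Under $\sk_j$ the following hold.
\begin{enumerate}
\item Given $\F_n$ and the multiset of litter sizes in generation $n$, the litters are assigned to parents uniformly.
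\item $\sk_j(\beta_n=0\mid\F_n)=1/\lambda$, and $\sk_j(\beta_n=i\mid\F_n)\le(\lambda-1)^i/i!$ for all $i$.
\item For each $m$, on the event $\{J_m\ge2\}$, the following is a martingale for $n\ge m$:
\[
\frac{g(J_n-1)}{g(J_n)}\prod_{k=m}^{n-1}\Big(1-\frac{\beta_k}{J_k}\Big).
\]
\end{enumerate}
\end{lemma}

Part (i) is the form of forward neutrality \cite[Section 2.3]{FL} that we use. The product in (iii) is the probability, given the unlabelled litter sizes, that a tagged lineage does not split.

\head{Decoration}
Return to $F_d=\ev\binom\xi d$, and let $g$ be a $\theta$-eigenfunction with $g(1)=1$. Sample a skeleton from $\sk_1$ and decorate its vertices independently, as follows. A vertex with $d$ skeleton children receives $k$ children in total with probability $p_k\binom kd/F_d$. Its skeleton children are placed at a uniform $d$-subset of the $k$ positions. Each of its other children starts an independent Galton--Watson tree.

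\begin{lemma}[Decoration]\label{lem:decorate}
The decorated tree has density $e^{-\theta n}\sum_{j\ge1}\binom{Z_n}{j}g(j)$ with respect to $\pr$ on $\F_n$.
\end{lemma}

\begin{proof}
Fix a value $t$ of generations $0,\dots,n$ and a set of $j\ge1$ vertices in its last generation. That set determines the skeleton up to generation $n$. The factors $F_{d(v)}$ in \eqref{eq:S} cancel against the decoration probabilities, so this outcome has probability $e^{-\theta n}g(j)\pr(t)$. Now sum over the sets.
\end{proof}

\subsection{The reference function}

For a weight sequence with $F_2,F_3<\infty$ and for $\theta>0$, define
\begin{equation}\label{eq:w}
\gamma=\gamma(\theta)=\theta\Big(\frac{F_3}{b^2}-1\Big),\qquad
w(j)=w_\theta(j)=\frac{(\theta/b)^j}{\Gamma(\max(j+\gamma,2))}\quad(j\ge1).
\end{equation}
The function $w$ is log-concave, since $\log\Gamma$ is convex and is increasing on $[2,\infty)$.

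\begin{lemma}\label{lem:w}
Uniformly for $\theta\le\theta'$ in a compact subset of $(0,\infty)$, we have $w_\theta\le Cw_{\theta'}$ and
\[
\sum_{j=1}^k\binom kj w_\theta(j)\asymp k^{1/4-\gamma/2}\exp\big(2\sqrt{\theta k/b}\big),\qquad k\ge1.
\]
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Eigenfunctions}

If $\ev\xi^3<\infty$, let $\Theta_+$ be the set of $\theta>0$ for which
\begin{equation}\label{eq:moment}
\ev\Big[\xi^{1/4-\gamma(\theta)/2}\exp\big(2\sqrt{\theta\xi/b}\big);\ \xi\ge1\Big]<\infty.
\end{equation}
Otherwise let $\Theta_+=\emptyset$. Clearly $(0,\theta_c)\subset\Theta_+\subset(0,\theta_c]$.

\begin{theorem}[Eigenfunctions]\label{thm:eigen}
Let $F_d=\ev\binom\xi d$ and $\theta>0$. A $\theta$-eigenfunction exists if and only if $\theta\in\Theta_+$. In that case there is exactly one with $g(1)=1$, denoted $g_\theta$. The function $\phi_\theta(k)=\sum_{j\ge1}\binom kj g_\theta(j)$ satisfies $P\phi_\theta=e^\theta\phi_\theta$, and
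\begin{equation}\label{eq:phi}
g_\theta(j)\asymp w_\theta(j),\qquad \phi_\theta(k)\asymp k^{1/4-\gamma/2}\exp\big(2\sqrt{\theta k/b}\big)\qquad(j,k\ge1),
\end{equation}
uniformly for $\theta$ in a compact subset of $\Theta_+$.
\end{theorem}

By Lemma \ref{lem:transform}, the multiples of $\phi_\theta$ are the only non-negative solutions of $P\phi=e^\theta\phi$. Condition \eqref{eq:moment} is natural in view of \eqref{eq:phi}: it says that the eigenfunction can be integrated against the litter size. The difficulty is to exclude other eigenfunctions, which might be much smaller than $w$ at the places where an irregular tail is heavy. The theorem follows from two propositions, proved in Sections \ref{sec:exist} and \ref{sec:nec}.

\begin{proposition}\label{prop:exist}
Let $(F_d)$ be a weight sequence with $\Sigma:=\sum_dF_dw(d)<\infty$ (in particular $F_2,F_3<\infty$). Then a $\theta$-eigenfunction $g$ exists, it is unique up to a multiple, and $g/g(1)\asymp w$. The constants are uniform for $\theta$ in a compact subset of $(0,\infty)$ on which $\Sigma$ is bounded.
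\end{proposition}

\begin{proposition}\label{prop:bounded}
For any weight sequence and any $\theta$-eigenfunction, the skeleton has bounded litter sizes with positive $\sk_1$-probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
By Lemma \ref{lem:w}, \eqref{eq:moment} is equivalent to $\Sigma<\infty$, and $\Sigma$ is bounded on compact subsets of $\Theta_+$. So for $\theta\in\Theta_+$, all the claims follow from Proposition \ref{prop:exist} and Lemmas \ref{lem:transform} and \ref{lem:w}.

Conversely, let $g$ be a $\theta$-eigenfunction, so that all $F_d$ are finite. By Proposition \ref{prop:bounded}, for some $D\ge3$ the function
\[
g^D(j)=g(j)\,\sk_j(\text{every litter has size at most }D)
\]
is non-zero. Conditioning on the first generation shows that $g^D$ is a $\theta$-eigenfunction for the weights $F_d\1(d\le D)$. These weights have the same reference function $w$, and Proposition \ref{prop:exist} applies to them. Therefore $g\ge g^D\ge cw$, and $c\Sigma\le\sum_dF_dg(d)=\lambda g(1)<\infty$.
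\end{proof}

For the critical geometric distribution we have $F_d=b^{d-1}$ and $\gamma=0$. Then $g_\theta(j)=(\theta/b)^{j-1}/(j-1)!$, and we recover the family of \cite{ABD}. If instead $p_k\asymp k^{-\alpha}e^{-\sqrt k}$, then $\theta_c=b/4$, and $\theta_c\in\Theta_+$ if and only if $\alpha>5/4-\gamma(\theta_c)/2$. So the endpoint depends on the third moment of $\xi$ as well as on its tail.

\subsection{The Martin boundary}

Define
\[
h_0(n,k)=k,\qquad h_\theta(n,k)=e^{-\theta n}\phi_\theta(k)\quad(\theta\in\Theta_+),
\]
and, if $\kappa<\infty$, define $h_\infty(n,k)=\1(k=\kappa^n)/\pr(Z_n=\kappa^n)$. Let $\Theta$ consist of $0$, the set $\Theta_+$ and, if $\kappa<\infty$, the point $\infty$. Let $Q_\theta$ be the law on trees defined by $h_\theta$. Then $Q_0$ is the law of Kesten's tree and $Q_\infty$ is concentrated on the complete $\kappa$-ary tree. For $\theta\in\Theta_+$, $Q_\theta$ is the law of the decorated skeleton of Lemma \ref{lem:decorate}.

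\begin{theorem}[Martin boundary]\label{thm:boundary}
For every critical offspring distribution with $p_1<1$, the normalized minimal harmonic functions are exactly the constant $1$ and the functions $h_\theta$, $\theta\in\Theta$. Every harmonic function has a unique representation
\[
h=\alpha+\int_\Theta h_\theta\,\nu(d\theta),
\]
where $\alpha\ge0$ and $\nu$ is a finite measure.
\end{theorem}

The idea is as follows. At criticality an idle generation has weight $K(j,j)=1$, whatever the size of the skeleton. So a solution of \eqref{eq:gharm} dominates its shift in time, and a minimal solution must be exponential in time. This reduces the problem to Theorem \ref{thm:eigen}, apart from a degenerate case that yields the complete tree. The proof is in Section \ref{sec:martin}.

In the terminology of \cite{FL}, Kesten's tree is the only infinite tree in the boundary with fixation, meaning a unique infinite lineage. Indeed, for $\theta\in\Theta_+$, Lemma \ref{lem:neutral}(ii) shows that $J_n\to\infty$.

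\subsection{Local limits}

Let $(a_n)$ be positive integers with $\pr(Z_n=a_n)>0$, and write $\pr^{(n)}=\pr(\,\cdot\mid Z_n=a_n)$.

\begin{corollary}\label{cor:limits}
If $\pr^{(n)}$ converges locally along a subsequence, its limit is $\int_\Theta Q_\theta\,\nu(d\theta)$ for a probability measure $\nu$. If $\ev\exp(\ep\sqrt\xi)=\infty$ for every $\ep>0$, the limit is the law of Kesten's tree.
\end{corollary}

\begin{proof}
For $m\le n$, the density of $\pr^{(n)}$ with respect to $\pr$ on $\F_m$ is $H_n(m,Z_m)$, where
\begin{equation}\label{eq:H}
H_n(m,k)=P^{n-m}(k,a_n)/P^n(1,a_n).
\end{equation}
Along the subsequence $H_n\to H$ on $\Rr$. The limit law has density $H(m,Z_m)$ on $\F_m$, so $H$ is normalized and harmonic. Since $H(m,0)=0$, Theorem \ref{thm:boundary} applies with $\alpha=0$. Under the hypothesis of the second statement, $\Theta=\{0\}$.
\end{proof}

Below the threshold, we can identify the limit.

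\begin{theorem}[Local limits]\label{thm:limit}
If $a_n/n^2\to b\theta$ with $0\le\theta<\theta_c$, then $\pr^{(n)}$ converges locally to $Q_\theta$.
\end{theorem}

Minimality spares us from finding exact asymptotics for $\pr(Z_n=a_n)$. For $\theta>0$ it is enough to show that any limit is dominated by a multiple of $Q_\theta$, and this needs estimates only up to constants. The case $\theta=0$ is then deduced from the case of small positive $\theta$.

We do not determine the limit for sequences at or above the threshold, beyond Corollary \ref{cor:limits}. In that range vertices of infinite degree can appear, as they do in \cite{ABD}, and such limits do not correspond to harmonic functions.

\section{Proofs of results from Section \ref{sec:prelim}}\label{sec:prelimproofs}

\begin{proof}[Proof of Lemma \ref{lem:transform}]
Let $h$ be harmonic, and define $g$ by inverting the triangular system in the statement. We first show that $g\ge0$. Let $Z^1,Z^2,\dots$ be independent copies of $Z$, let $q_r=\pr(Z_r=0)$, and for fixed $n$ let
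\[
e_r(j)=\ev\big[h(n+r,Z_r^1+\dots+Z_r^j);\ Z^1_r,\dots,Z^j_r>0\big].
\]
Harmonicity gives $h(n,k)=\sum_j\binom kj q_r^{k-j}e_r(j)$. Since $q_r\to1$, induction on $j$ shows that $e_r(j)\to g(n,j)$. Hence $g\ge0$.

Now let $g$ be any non-negative function on $\D$, with transform $h$. Choosing $l$ children of $k$ parents, and grouping them by parent, shows that
\[
\sum_{k'}P(k,k')\binom{k'}{l}=\sum_j\binom kjK(j,l).
\]
By Tonelli's theorem,
\[
\sum_{k'}P(k,k')h(n+1,k')=\sum_j\binom kj\sum_lK(j,l)g(n+1,l).
\]
Inverting the triangular system again, we see that \eqref{eq:harm} is equivalent to \eqref{eq:gharm}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neutral}]
Given $\F_n$, the litter sizes in generation $n$ equal $(d_1,\dots,d_{J_n})$ with probability $\lambda^{-1}g(\sum_i d_i)\prod_iF_{d_i}/g(J_n)$. This is symmetric, which gives (i). It equals $1/\lambda$ when all $d_i=1$, which gives the first part of (ii).

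Let $K_i$ be the part of the sum \eqref{eq:K} in which exactly $i$ of the litters have size at least two. Then $K_0$ is the identity and $K_1g\le(\lambda-1)g$. A generation with $i$ splits can be replaced, in $i$ ways, by two generations: one of the $i$ vertices splits in the first, and the others split in the second. This preserves weights because $F_1=1$, and distinct choices give distinct results. So $iK_i\le K_1K_{i-1}$. By induction $K_ig\le(\lambda-1)^ig/i!$, which completes (ii).

For (iii), it suffices to check one step from $j\ge2$ roots. By (i), given the multiset of litter sizes, the last root has exactly one child with probability $1-\beta_0/j$. Therefore
\begin{align*}
\sk_j\Big[\frac{g(J_1-1)}{g(J_1)}\Big(1-\frac{\beta_0}{j}\Big)\Big]
&=\sk_j\Big[\frac{g(J_1-1)}{g(J_1)};\ \text{the last root has one child}\Big]\\
&=\frac{1}{\lambda g(j)}\sum_lK(j-1,l)g(l)=\frac{g(j-1)}{g(j)}.\qedhere
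\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:w}]
Let $x=\theta/b$. By Stirling's formula, $w_\theta(j)\asymp x^jj^{1-\gamma}/j!$. Since $\gamma$ is linear in $\theta$,
\[
w_\theta(j)/w_{\theta'}(j)\le C\exp\big((\theta'-\theta)(C\log j-j/\theta')\big),
\]
which is bounded. For the second claim we may assume that $k$ is large. Let $y=\sqrt{xk}$, and let $\pi$ be the Poisson mass function with mean $y$. We have $\binom kj\le k^j/j!$ for all $j$, and $\binom kj\ge ck^j/j!$ for $j\le2y$. So the sum lies between constant multiples of
\[
e^{2y}\sum_{|j-y|\le\sqrt y}j^{1-\gamma}\pi(j)^2\qquad\text{and}\qquad e^{2y}\sum_{j\ge1}j^{1-\gamma}\pi(j)^2.
\]
Now $\pi(j)\le Cy^{-1/2}$ for all $j$, and $\pi(j)\ge cy^{-1/2}$ for $|j-y|\le\sqrt y$. Also $\sum_{j\ge1}j^{1-\gamma}\pi(j)\le Cy^{1-\gamma}$. Both expressions are therefore of order $y^{1/2-\gamma}e^{2y}$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

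Here we prove Proposition \ref{prop:exist}. After division by $w$, the eigenvalue equation becomes a summable perturbation of the equation for the harmonic functions of an increasing Markov chain. For $l>j$ let
\[
A(j,l)=\frac{K(j,l)\,w(l)}{(\lambda-1)\,w(j)},
\]
and let $A(j,l)=0$ otherwise. Then $Kg=\lambda g$ if and only if $u=g/w$ satisfies $Au=u$. Write $A=A_0+A_1$, where $A_0$ collects the terms of \eqref{eq:K} in which all litters have size at most three.

\begin{lemma}\label{lem:rows}
Under the assumptions of Proposition \ref{prop:exist}, and with the uniformity stated there, the following hold for $j\ge1$:
\begin{enumerate}
\item $A(j,j+1)\ge c$, and $\sum_{l>j+e}A_0(j,l)\le C2^{-e}$ for all $e\ge0$;
\item $\sum_lA_1(j,l)\le Cj^{-2}$;
\item $|\sum_lA_0(j,l)-1|\le Cj^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_j(e)=w(j+e)/w(j)$. By log-concavity, $r_j(e)$ is non-increasing in $j$, and $r_j(e+e')\le r_j(e)r_j(e')$. For each fixed $e$ we have $r_j(e)\asymp j^{-e}$. The first claim of (i) follows from $K(j,j+1)=jb$. The second follows from
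\[
(\lambda-1)\sum_l2^{l-j}A_0(j,l)\le\big(1+2b\,r_j(1)+4F_3\,r_j(2)\big)^j\le C.
\]

For $d\ge4$ we have $r_j(d-1)=r_j(3)r_{j+3}(d-4)\le r_j(3)w(d)/w(4)$. So $\eta_j:=\sum_{d\ge4}F_dr_j(d-1)$ is at most $Cj^{-3}$. Choosing one parent to have a litter of size at least four gives
\[
(\lambda-1)\sum_lA_1(j,l)\le j\eta_j\big(1+b\,r_j(1)+F_3\,r_j(2)+\eta_j\big)^{j-1}\le Cj^{-2},
\]
which is (ii).

For (iii) we may assume that $j\ge2|\gamma|+4$. Let $x=\theta/b$. Summing over the number $s$ of litters of size two and the number $t$ of litters of size three, we get
\[
1+(\lambda-1)\sum_lA_0(j,l)=\sum_{s,t\ge0}\frac{\theta^s(F_3x^2)^t}{s!\,t!}R_{s,t},\qquad
R_{s,t}=\frac{\prod_{i=0}^{s+t-1}(j-i)}{\prod_{i=0}^{s+2t-1}(j+\gamma+i)}.
\]
Since $0\le R_{s,t}\le2^{s+2t}j^{-t}$, the terms with $t\ge2$ or $s>j^{1/3}$ contribute $O(j^{-2})$. For $s\le j^{1/3}$,
\[
R_{s,0}=1-\frac{s(s-1)+\gamma s}{j}+O\Big(\frac{(1+s)^4}{j^2}\Big),\qquad
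R_{s,1}=\frac1j+O\Big(\frac{(1+s)^2}{j^2}\Big).
\]
The sum is therefore
\[
e^\theta\Big(1+\frac{F_3x^2-\theta^2-\gamma\theta}{j}\Big)+O(j^{-2}).
\]
The numerator vanishes by the definition of $\gamma$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
\textbf{Existence.} Let $a(j)=\sum_lA(j,l)$. By Lemma \ref{lem:rows}, $\sum_j|\log a(j)|\le C$. Let $(X_k)$ be the Markov chain with transition matrix $A(j,l)/a(j)$, and let
\[
u(j)=\ev\Big[\prod_{k\ge0}a(X_k)\ \Big|\ X_0=j\Big].
\]
The chain is strictly increasing, so $e^{-C}\le u\le e^C$. Conditioning on the first step gives $Au=u$. Thus $g=uw$ is a $\theta$-eigenfunction with the required bounds.

\head{Uniqueness}
The ratio $v$ of any other $\theta$-eigenfunction to $g$ is a non-negative harmonic function for the stochastic matrix $\hat A(j,l)=A(j,l)u(l)/u(j)$. We have $\hat A\asymp A$. The corresponding chain visits each state at most once. So, from any starting point, the probability that it jumps from below $l-R$ to above $l$ is at most
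\[
C\sum_{e>R}2^{-e}+C\sum_i\sum_{l'>l}A_1(i,l').
\]
By Lemma \ref{lem:rows}(ii), the second term tends to $0$ as $l\to\infty$. Choose $R$ and $l_0$ so that the total is at most $1/2$ for $l\ge l_0$. From a point of $[l-R,l]$, the chain reaches $l$ by unit steps with probability at least $c^R$. Hence there is $c'>0$ such that, for $l\ge l_0$, the chain hits $l$ with probability at least $c'$ from every $j\le l$.

Let $v_*=\inf v$. Optional stopping, applied to $v-v_*$, gives
\[
v(j)-v_*\ge c'\,(v(l)-v_*)\qquad\text{for }l\ge\max(j,l_0).
\]
Choosing $j$ with $v(j)$ close to $v_*$, we find that $v(l)\to v_*$ as $l\to\infty$. So $v$ is bounded. Since the chain tends to infinity, bounded convergence gives $v\equiv v_*$.
\end{proof}

\section{Bounded litters}\label{sec:nec}

Here we prove Proposition \ref{prop:bounded}, using only the eigenvalue equation and neutrality. One tagged lineage is enough to show that the skeleton grows at most linearly. We then use many tagged lineages to exclude large litters.

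\begin{lemma}\label{lem:linear}
Under $\sk_1$, almost surely $J_n=O(n)$.
\end{lemma}

\begin{proof}
Let $B_n=1+\sum_{k<n}\beta_k$, so that $B_n\le J_n$. By Lemma \ref{lem:neutral}(ii), the events $\{\beta_k\ge1\}$ are independent, with probability $1-1/\lambda$, and the $\beta_k$ have bounded conditional second moments. The strong law for martingales then gives $B_n\asymp n$ almost surely, with random constants. Moreover $\sum_{k\ge1}\beta_k^2/k^2$ has finite mean, so $\sum_k\beta_k^2/B_k^2<\infty$ almost surely.

The countably many martingales in Lemma \ref{lem:neutral}(iii) are non-negative, hence almost surely bounded. Fix an outcome with all of these properties, and choose $m$ such that $J_m\ge2$ and $\beta_k\le B_k/2$ for all $k\ge m$. By \eqref{eq:ratio} we have $g(J_n-1)/g(J_n)\ge b(J_n-1)/(\lambda-1)$, and so
\[
\sup_{n\ge m}\ (J_n-1)\prod_{k=m}^{n-1}\Big(1-\frac{\beta_k}{J_k}\Big)<\infty.
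\]
On the other hand,
\[
1-\frac{\beta_k}{J_k}\ge1-\frac{\beta_k}{B_k}=\frac{B_k}{B_{k+1}}\Big(1-\frac{\beta_k^2}{B_k^2}\Big).
\]
The product is thus at least a positive multiple of $1/B_n$. Hence $J_n=O(B_n)=O(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
For $L\ge1$, let $G_n$ be the event that $J_k\le L(k+1)$ for all $k\le n$, and let $G=\bigcap_nG_n$. By Lemma \ref{lem:linear} we can fix $L$ with $\sk_1(G)>0$. Let $N_{n,d}$ be the number of vertices in generation $n$ with exactly $d$ children. We will bound the mean of $N_{n,d}$ on $G_n$ by moving the large litter to the root.

\head{Moving the litter}
Suppose that $J_n=j$. The conditional probability that a given vertex of generation $n$ has $d$ children is
\[
\frac{F_d}{\lambda g(j)}\sum_lK(j-1,l)\,g(l+d).
\]
Adding $d$ parents with one child each shows that $K(j-1,l)\le K(j-1+d,l+d)$. So the sum is at most $\lambda g(j+d-1)$, and
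\begin{equation}\label{eq:count}
\sk_1[N_{n,d};\,G_n]\le L(n+1)\,F_d\ \sk_1\Big[\frac{g(J_n+d-1)}{g(J_n)};\ G_n\Big].
\end{equation}
For a forest of $d$ trees, let $E_n$ be the event that the first tree belongs to $G_n$ and the other $d-1$ trees are rays up to generation $n$. Rays have weight one, so by \eqref{eq:S},
\begin{equation}\label{eq:rays}
\sk_1\Big[\frac{g(J_n+d-1)}{g(J_n)};\ G_n\Big]=\frac{g(d)}{g(1)}\,\sk_d(E_n).
\end{equation}

\head{Using neutrality}
Let $\alpha=1-1/\lambda$. On $E_k$, generation $k$ has at most $L(k+1)+d-1$ vertices, and $d-1$ of them lie on the rays. Given $\F_k$, some vertex splits with probability $\alpha$. In that case, by Lemma \ref{lem:neutral}(i), a ray vertex is among those that split with probability at least $(d-1)/J_k$. Therefore
\[
\sk_d(E_n)\le\prod_{k=1}^{n}\Big(1-\frac{\alpha(d-1)}{Lk+d-1}\Big).
\]
The right side is non-increasing in $d$. Choose $d_0$ with $\alpha(d_0-1)/L\ge3$. Then $\sk_d(E_n)\le C(n+1)^{-3}$ for all $n$ and all $d\ge d_0$, where $C$ does not depend on $d$.

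Combining this with \eqref{eq:count} and \eqref{eq:rays},
\[
\sum_{d\ge d_0}\sum_{n\ge0}\sk_1[N_{n,d};\,G]\le C\sum_d\frac{F_dg(d)}{g(1)}=C\lambda<\infty.
\]
So on $G$, almost surely only finitely many litters have size $d_0$ or more. In particular the litter sizes are bounded on $G$.
\end{proof}

\section{The Martin boundary}\label{sec:martin}

We first deal with the degenerate case, in which the skeleton grows nearly as fast as it can.

\begin{lemma}\label{lem:complete}
Suppose that $\kappa<\infty$, that $g\ge0$ solves \eqref{eq:gharm} on $\D$, and that $g(n+1,j)=0$ whenever $j\le\kappa^n$. Then $g(n,j)=0$ whenever $j<\kappa^n$.
\end{lemma}

\begin{proof}
We have $g(n,0)=g(n+1,0)=0$. Suppose that $g(n,j)>0$ for some $1\le j<\kappa^n$. Consider the random forest with $j$ roots in which each value of generations $0,\dots,i$ has probability $g(n+i,J_i)\prod_vF_{d(v)}/g(n,j)$. Almost surely $J_i>\kappa^{n+i-1}$ for all $i$, so the non-increasing sequence $J_i/\kappa^i$ has a positive limit. Let $m_i$ be the number of vertices in generation $i$ with fewer than $\kappa$ children. Since $J_{i+1}\le\kappa J_i-m_i$, we have $m_i/J_i\to0$. Also $J_i\to\infty$.

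We now bound $g(n,j+1)$ from below, using forests with $j+1$ roots whose last tree is a ray up to generation $i+1$. Fix generations $0,\dots,i$ of the other $j$ trees. Take a multiset of litter sizes for their generation $i$, with $n_d$ litters of size $d$ and with $n_\kappa\ge1$. Replace one litter of size $\kappa$ by one of size $\kappa-1$. This operation is injective on multisets. It compensates for the added ray, so the size of generation $i+1$ is unchanged. It multiplies the total weight of all assignments of the multiset to parents by
\[
\frac{n_\kappa}{n_{\kappa-1}+1}\cdot\frac{F_{\kappa-1}}{F_\kappa}.
\]
Since $n_\kappa=J_i-m_i$ and $n_{\kappa-1}\le m_i$, it follows that
\[
g(n,j+1)\ge g(n,j)\,\frac{F_{\kappa-1}}{F_\kappa}\,\ev\Big[\frac{J_i-m_i}{m_i+1}\Big].
\]
By Fatou's lemma, the right side tends to infinity with $i$. This is impossible, because $(n,j+1)\in\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
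Let $h$ be normalized and minimal, with skeleton transform $g$. By Lemma \ref{lem:transform}, $g$ is minimal among the non-negative solutions of \eqref{eq:gharm}. The function $g(n,j)\1(j=0)$ is also a solution. So either $h\equiv1$, or $g(n,0)=0$ for all $n$ and $g(0,1)=1$. Assume the latter.

The shifted function $(n,j)\mapsto g(n+1,j)$ solves \eqref{eq:gharm} on $\D$. It is at most $g$, because $K(j,j)=1$. By minimality there is $r\in[0,1]$ such that
\[
g(n+1,j)=r\,g(n,j)\qquad\text{for all }(n,j)\in\D.
\]

If $r>0$, then $g(n,j)=r^n\bar g(j)$ for a function $\bar g$ with $K\bar g=\bar g/r$ and $\bar g(1)=1$. When $r=1$, we get $jb\,\bar g(j+1)=0$ for all $j\ge1$, so $h=h_0$. When $r=e^{-\theta}<1$, Theorem \ref{thm:eigen} shows that $\theta\in\Theta_+$ and $h=h_\theta$.

If $r=0$ and $\kappa=\infty$, then $g(n,\cdot)=0$ for $n\ge2$, so $g=0$, which is excluded. If $r=0$ and $\kappa<\infty$, Lemma \ref{lem:complete} shows that $h(n,k)=0$ for $k<\kappa^n$. Hence $h=h_\infty$.

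Every normalized minimal function is therefore in our list. The representation in the theorem now follows from the general fact quoted in Section \ref{sec:harm}. For $\theta\in\Theta$ we have $h_\theta(n,0)=0$ and $h_\theta(n,1)=e^{-\theta n}$, where $e^{-\infty n}$ means $\1(n=0)$. So in any representation,
\[
\alpha=h(0,0),\qquad \int_\Theta e^{-\theta n}\,\nu(d\theta)=h(n,1)-h(0,0)\quad(n\ge0).
\]
A finite measure on $[0,1]$ is determined by its moments, so $\alpha$ and $\nu$ are unique.

Finally, each function in our list is harmonic, so it has a representation in terms of the minimal members of the list. It also represents itself. By uniqueness these two representations agree, so the function is minimal.
\end{proof}

\section{Local limits}\label{sec:limits}

In this section we assume that $\theta_c>0$, so all moments of $\xi$ are finite. The plan is to compare $\pr^{(n)}$ with $Q_\theta$, for the value of $\theta$ that makes $a_n$ typical. We begin by locating $Z_n$ under $Q_\theta$.

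\begin{lemma}\label{lem:conc}
Let $I$ be a compact subset of $\Theta_+$. Under $Q_\theta$, the negative part of $(Z_n-b\theta n^2)/n^{3/2}$ is tight as $n\to\infty$, uniformly for $\theta\in I$. If $I\subset(0,\theta_c)$, the same holds for the positive part.
\end{lemma}

\begin{proof}
For $\theta,\theta'\in\Theta_+$, harmonicity gives $Q_\theta[\phi_{\theta'}(Z_n)/\phi_\theta(Z_n)]=e^{(\theta'-\theta)n}$. Take $\sqrt{\theta'}=\sqrt\theta\pm n^{-1/2}$. For large $n$ the minus sign is always allowed, and the plus sign is allowed if $I\subset(0,\theta_c)$. Let
\[
T=\sqrt{Z_n/(bn)}-\sqrt{\theta n}.
\]
We have $(\theta'-\theta)n=\pm2\sqrt{\theta n}+1$ and $|\gamma(\theta')-\gamma(\theta)|\le Cn^{-1/2}$. So \eqref{eq:phi} gives
\[
Q_\theta\big[Z_n^{-C/\sqrt n}\,e^{\pm2T}\big]\le C.
\]
Since $Z_n\le Cn^2(1+|T|)^2$, for large $n$ this implies $Q_\theta[e^{\pm2T}/(1+|T|)]\le C$. The result follows from $Z_n-b\theta n^2=bnT(2\sqrt{\theta n}+T)$.
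\end{proof}

To pass from this to point probabilities, we use the decorations to smooth the law of $Z_n$. Let $Y_m$ have generating function $f_m'$, so that $Y_m+1$ is the size-biased version of $Z_m$.

\begin{lemma}\label{lem:llt}
Fix $\eta>0$, and let $m=\lfloor n/2\rfloor$ and $M=\lfloor\eta n\rfloor$. Let $S$ be the sum of $M$ independent copies of $Y_m$. Then $\var(S)\asymp n^3$ for large $n$ and, uniformly for $s\in\delta\Z-M$,
\[
\sqrt{\var(S)}\ \pr(S=s)=\frac{\delta}{\sqrt{2\pi}}\exp\Big(-\frac{(s-\ev S)^2}{2\var(S)}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
We have $\ev\binom{Z_i}{l}=K^i(1,l)$. Expand $K^i=\sum_t\binom it(K-\mathrm{Id})^t$. At the entry $(1,l)$ the last non-zero term has $t=l-1$, and $(K-\mathrm{Id})^{l-1}(1,l)=(l-1)!\,b^{l-1}$. Hence $\ev\binom{Z_i}{l}\sim(bi)^{l-1}$ as $i\to\infty$. It follows that $\var(Y_i)\sim2b^2i^2$ and $\ev Y_i^3=O(i^3)$.

Let $\chi_i(t)=f_i'(e^{\mathrm it})$. By Taylor's theorem there are $\ep>0$ and $i_0$ such that
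\begin{equation}\label{eq:chi}
|\chi_i(t)|\le e^{-c\,i^2t^2}\qquad\text{for }i\ge i_0,\ |t|\le\ep/i.
\end{equation}
By the chain rule, $|\chi_m|\le|\chi_i|$ for $i\le m$. For $\ep/m<|t|\le\ep/i_0$, apply \eqref{eq:chi} with $i=\lfloor\ep/|t|\rfloor$ to get $|\chi_m(t)|\le1-c$. For $\ep/i_0\le|t|\le\pi/\delta$, we have $|f(e^{\mathrm it})|\le1-c$, because $p_0>0$. So in this range too, $|\chi_m(t)|\le f'(|f(e^{\mathrm it})|)\le1-c$.

Since $S$ takes values in $\delta\Z-M$,
\[
\pr(S=s)=\frac{\delta}{2\pi}\int_{-\pi/\delta}^{\pi/\delta}e^{-\mathrm its}\chi_m(t)^M\,dt.
\]
The range $|t|>\ep/m$ contributes $O(e^{-cn})$. In the remaining range, rescale $t$ by $\sqrt{\var(S)}$. Lyapunov's central limit theorem gives pointwise convergence of the centred characteristic function, and \eqref{eq:chi} gives domination.
\end{proof}

\begin{lemma}\label{lem:density}
Let $I\subset(0,\theta_c)$ be compact. There are $c,C,n_0$ such that the following holds. If $n\ge n_0$, $a\in\delta\Z$, $\theta:=a/(bn^2)\in I$ and $k\le n/4$, then
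\[
Q_\theta(Z_n=a)\ge cn^{-3/2},\qquad Q_\theta(Z_n=a\mid\F_k)\le Cn^{-3/2}.
\]
Consequently, $\pr(\,\cdot\mid Z_n=a)\le (C/c)\,Q_\theta$ on $\F_k$.
\end{lemma}

\begin{proof}
Construct the tree as in Lemma \ref{lem:decorate}. Let $m$ and $M$ be as in Lemma \ref{lem:llt}, with $\eta=(1-e^{-\min I})/20$. Let $G$ be the event that each of the generations $n-m,\dots,n-1$ contains at least $M$ skeleton vertices that do not split. This event holds if at least $2M$ generations in $[n/4,n/2)$ are not idle, and $\beta_i\le M$ for $n-m\le i<n$. By Lemma \ref{lem:neutral}(ii), $G^c$ has probability at most $Ce^{-cn}$. This remains true conditionally on the skeleton up to generation $k$ and the decorations of its vertices before generation $k$, and hence conditionally on $\F_k$.

On $G$, select the first $M$ such vertices in each of these $m$ generations. Let $S$ be the number of individuals in generation $n$ that belong to their decorations, and let $R=Z_n-S$. A selected vertex in generation $n-1-i$ contributes to $S$ with generating function $f'(f_i(\cdot))$, and $\prod_{i<m}f'(f_i(\cdot))=f_m'$. So, given the skeleton and all the other decorations, $S$ has the law in Lemma \ref{lem:llt}. This conditioning determines $R$ and generations $0,\dots,k$. The upper bound follows.

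For the lower bound, use Lemma \ref{lem:conc} and Chebyshev's inequality. They give a constant $C_1$ such that, with probability at least $1/2$, the event $G$ holds and $|a-R-\ev S|\le C_1n^{3/2}$. Since $a$ and $Z_n$ are multiples of $\delta$, we also have $a-R\in\delta\Z-M$. On this event, Lemma \ref{lem:llt} shows that $S=a-R$ with conditional probability at least $cn^{-3/2}$.

The last claim follows from Bayes' rule, because $\pr$ and $Q_\theta$ agree on $\F_n$ after conditioning on $Z_n=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}, case $\theta>0$]
Let $\theta_n=a_n/(bn^2)$, and let $H_n$ be as in \eqref{eq:H}. By Lemma \ref{lem:density}, for each $m$ and all large $n$,
\[
H_n(m,k)\le Ch_{\theta_n}(m,k)\qquad\text{whenever }(m,k)\in\Rr,
\]
where $C$ does not depend on $m$ or $k$. Fix $\theta'\in(\theta,\theta_c)$. By \eqref{eq:phi} and Lemma \ref{lem:w}, $\phi_{\theta_n}\le C\phi_{\theta'}$ for large $n$. Also $\limsup_n\phi_{\theta_n}\le C\phi_\theta$ pointwise.

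Let $H$ be any subsequential pointwise limit of $H_n$. Since $P\phi_{\theta'}<\infty$, dominated convergence shows that $H$ is harmonic. It is normalized and at most $Ch_\theta$. By Theorem \ref{thm:boundary}, $h_\theta$ is minimal, so $H=h_\theta$. Thus $H_n\to h_\theta$ on $\Rr$, which is the desired convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}, case $\theta=0$]
Fix $\ep\in(0,\theta_c/2)$. We will follow the population backwards in time until it meets the parabola $b\ep i^2$, and apply Lemma \ref{lem:density} there. We use the Markov property in the following form: under $\pr^{(n)}$, given $Z_i,\dots,Z_n$, generations $0,\dots,i$ have the law $\pr(\,\cdot\mid Z_i)$.

\head{A crude lower bound}
We claim that
\begin{equation}\label{eq:crude}
\pr(Z_i=l)\ge e^{-Ci}\qquad\text{if }(i,l)\in\Rr\text{ and }1\le l\le b\ep i^2.
\end{equation}
Choose $k\ge1$ with $p_k>0$, and let $\rho=p_kp_0^{k-1}$. Giving the root $k$ children, all but the first of them childless, shows that $\pr(Z_{i+1}=l)\ge\rho\,\pr(Z_i=l)$ for $i\ge1$. This proves \eqref{eq:crude} for any bounded set of values of $l$. For large $l$, let $i'=\lceil\sqrt{l/(b\ep)}\,\rceil\le i$ and $\theta'=l/(bi'^2)\in[\ep/4,\ep]$. By Lemma \ref{lem:density} and \eqref{eq:phi},
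\[
\pr(Z_{i'}=l)=Q_{\theta'}(Z_{i'}=l)\,e^{\theta'i'}/\phi_{\theta'}(l)\ge e^{-Ci'}.
\]
Multiplying by $\rho^{i-i'}$ gives \eqref{eq:crude}.

\head{The last crossing}
Let $\sigma$ be the largest $i\le n$ with $Z_i\ge b\ep i^2$. For large $n$ we have $\sigma<n$. By Chernoff's bound, the sum of $k$ litters is at most $2k/3$ with probability at most $e^{-ck}$. Together with \eqref{eq:crude}, this shows that for large $i<n$,
\[
\pr^{(n)}(\sigma=i,\ Z_i>2b\ep i^2)\le\max_l\ \pr(Z_i>2b\ep i^2\mid Z_{i+1}=l)\le e^{Ci-ci^2}.
\]
Here the maximum is over the possible values $l$ of $Z_{i+1}$ with $1\le l<b\ep(i+1)^2$. The bound is summable in $i$.

Now let $m$ be large and $n\ge4m$. Condition on $\sigma=i\ge4m$ and on a value of $Z_i$ that is at most $2b\ep i^2$. By Lemma \ref{lem:density}, the conditional law on $\F_m$ is at most $CQ_{\theta'}$ for some $\theta'\in[\ep,2\ep]$. By Lemma \ref{lem:conc}, the conditional probability that $Z_m>16b\ep m^2$ tends to $0$ as $m\to\infty$, uniformly in the conditioning. If instead $\sigma<4m$, then $Z_{4m}<16b\ep m^2$. Altogether,
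\begin{equation}\label{eq:below}
\lim_{m\to\infty}\limsup_{n\to\infty}\ \pr^{(n)}\big(\min(Z_m,Z_{4m})>16b\ep m^2\big)=0.
\end{equation}

\head{Conclusion}
For fixed $m$, there are only finitely many laws $\pr(\,\cdot\mid Z_i=l)$ with $i\in\{m,4m\}$ and $l\le16b\ep m^2$. So \eqref{eq:below} implies that the restrictions of $\pr^{(n)}$ to each $\F_k$ are tight. By Corollary \ref{cor:limits}, every subsequential limit has the form $\int_\Theta Q_{\theta'}\,\nu(d\theta')$.

For $\theta'\in\Theta$ with $\theta'>16\ep$, the event in \eqref{eq:below} has $Q_{\theta'}$-probability tending to $1$ as $m\to\infty$. This follows from Lemma \ref{lem:conc} if $\theta'<\infty$, and it is clear if $\theta'=\infty$. Hence $\nu$ is concentrated on $[0,16\ep]$. Since $\ep$ can be arbitrarily small, every subsequential limit is $Q_0$.
\end{proof}

\end{document}
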